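\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\epsilon}

\title{On P\'olya's inequality for planar sets with a given number of holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an open set $\Omega\subset\R^2$ of finite measure let
$F(\Omega)=T(\Omega)\lambda_1(\Omega)/|\Omega|$, where $T$ is the torsional
rigidity and $\lambda_1$ the first Dirichlet eigenvalue. We add to P\'olya's
inequality $F\le1$ an asymptotically sharp remainder with two terms, one due to
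the outer boundary and one due to the number of holes. As a consequence, the
supremum of $F$ over all sets with at most $k$ holes is
$$1-(C_*+o(1))\,k^{-2/5},\qquad k\to\infty,$$
with an explicit constant $C_*=0.549\ldots$. This value is approached by discs
perforated along a triangular lattice. No regularity is assumed.

\medskip\noindent
{\it AMS subject classifications.} 35P15, 35J25, 49Q10, 49R05.\\
{\it Key words and phrases.} Torsional rigidity, first Dirichlet eigenvalue,
perforated domain, triangular lattice.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^2$ be non-empty and open, with $|\Omega|<\infty$. Its torsion
function $v_\Omega\in H^1_0(\Omega)$ solves $-\Delta v_\Omega=1$, and its torsional
rigidity is
$$T(\Omega)=\int_\Omega v_\Omega=\max_{u\in H^1_0(\Omega)}\int_\Omega(2u-|\nabla u|^2).$$
With $\lambda_1(\Omega)$ the first Dirichlet eigenvalue, P\'olya's inequality
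\cite{PS} says that the scale invariant quantity
$$F(\Omega)=\frac{T(\Omega)\lambda_1(\Omega)}{|\Omega|}$$
is at most $1$. Van den Berg, Ferone, Nitsch and Trombetti \cite{BFNT} added a
remainder, which in the plane reads
\begin{equation}\label{old}
F(\Omega)\le1-\pi\frac{T(\Omega)}{|\Omega|^2}
=1-\frac{\pi F(\Omega)}{\lambda_1(\Omega)|\Omega|}.
\end{equation}
They also showed that $\sup F=1$: a square with $k$ periodically placed holes
achieves $F\ge1-O(k^{-1/4}(\log k)^{3/4})$. A shorter proof that $\sup F=1$, based
on the homogenisation result of \cite{CM}, is in \cite{BBP}. For convex sets the
sharp bound $\pi^2/12$ has been established recently, see \cite{De,ZZ}.

By a \emph{hole} of $\Omega$ we mean a bounded component of $\R^2\setminus\Omega$.
Restrictions on the number of holes have been studied for torsion and perimeter in
\cite{BBPr}, and for the mean value of the first eigenfunction in \cite{DP}. Here
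we determine how close to $1$ the functional $F$ can be with $k$ holes. The
question is a planar one: in higher dimensions holes can be joined to the exterior
by segments, which have zero capacity.

Two constants enter the answer. Let $a=2.08157\ldots$ be the root in $(\pi/2,\pi)$
of $\cot a=1/a-a/2$. Let $\Lambda$ be the triangular lattice of covolume $1$, and
$\Lambda^*=\{\xi:\xi\cdot\Lambda\subset2\pi\mathbb Z\}$. Put
$$\beta=\frac a2-\frac{a^3}{12}=0.28917\ldots,\qquad
\kappa=\sum_{\xi\in\Lambda^*\setminus\{0\}}|\xi|^{-4}=0.003710\ldots.$$
Our results are as follows.

\begin{theorem}\label{t1}
Let $\Omega_n\subset\R^2$ be open sets of finite measure with at most $k_n$ holes,
and let $A_n=\lambda_1(\Omega_n)|\Omega_n|$. If $A_n\to\infty$ and $A_n/k_n\to0$,
then
\begin{equation}\label{main}
F(\Omega_n)\le1-(1+o(1))\left(\frac{2\sqrt\pi\,\beta}{A_n^{1/2}}
+\kappa\,\frac{A_n^2}{k_n^2}\right).
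\end{equation}
The value $k_n=\infty$ is allowed, the last term then being $0$.
\end{theorem}

\begin{theorem}\label{t2}
Let $A_n\to\infty$, and let $k_n$ be integers with $A_n/k_n\to0$. For large $n$
there are bounded, connected open sets $\Omega_n$ with at most $k_n$ holes such
that $\lambda_1(\Omega_n)|\Omega_n|=(1+o(1))A_n$ and equality holds in
\eqref{main}.
\end{theorem}

\begin{theorem}\label{t3}
Let $F_k$ be the supremum of $F$ over the open planar sets of finite measure with
at most $k$ holes. Then
$$\lim_{k\to\infty}k^{2/5}(1-F_k)=C_*:=5\left(\frac{\pi^2\beta^4\kappa}{16}\right)^{1/5}
=0.549\ldots.$$
If $\Omega_k$ has at most $k$ holes, $|\Omega_k|=1$ and
$k^{2/5}(1-F(\Omega_k))\to C_*$, then
$k^{-4/5}\lambda_1(\Omega_k)\to(\sqrt\pi\beta/2\kappa)^{2/5}$, and suitable
translates of $\Omega_k$ converge in measure to a disc.
\end{theorem}

\begin{corollary}\label{cor}
There is an absolute constant $c>0$ such that every open planar set of finite
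measure with at most $k$ holes satisfies $F(\Omega)\le1-c\,(k+1)^{-2/5}$. The
exponent is optimal.
\end{corollary}

This follows from Theorem \ref{t3}, because $F_k$ is non-decreasing in $k$. The
proof gives no explicit value of $c$, and does not determine $F_k$ for a fixed $k$.

To identify $\kappa$ in Theorem \ref{t1} we use the sharp Gaussian minorants from
the recent preprints \cite{O1,O2}, stated below as Theorem \ref{tO}. They are
needed nowhere else. Without them our proof gives \eqref{main} with
$1/(32\pi^2)$ in place of $\kappa$. This still yields Corollary \ref{cor}, and
places all limit points of $k^{2/5}(1-F_k)$ between $0.53$ and $C_*$.

The two terms in \eqref{main} arise as follows. Scale so that $\lambda_1=1$, and
hence $|\Omega|=A$. If $F$ is close to $1$, then $v_\Omega$ is close to $1$ on most
of $\Omega$. Rising from $0$ to $1$ near the outer boundary costs $\beta$ per unit
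length. In the bulk, holes at spacing $r=(A/k)^{1/2}$ force $v_\Omega$ to
oscillate, which costs $\kappa r^4$ per unit area.

The main difficulty is the first cost. The optimal profile overshoots the value
$1$, so it is not monotone, and we do not use rearrangement. Instead we build a
test function for $\lambda_1$ from $v_\Omega$ separately on each line crossing the
boundary. The map from a slice of $v_\Omega$ to the slice of the test function is
a contraction in $L^2(\R)$. The derivatives across the lines therefore have the
right sign, however irregular $\Omega$ is. We combine this with the
concentration--compactness method of \cite{L} and the blow-up method of \cite{FM}.
For the second cost we adapt the linear programming bound of Cohn and Kumar
\cite{CK}.

Theorems \ref{t1}, \ref{t2} and \ref{t3} are proved in Sections \ref{s2},
\ref{s3} and \ref{s4} respectively.

\section{Proof of Theorem \ref{t1}}\label{s2}

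Throughout this section $\lambda_1(\Omega)=1$. We write $A=|\Omega|$, extend
$v=v_\Omega$ by zero, and put
$$f=1_\Omega-v,\qquad Q(u)=\int(|\nabla u|^2-u^2).$$
Then $Q\ge0$ on $H^1_0(\Omega)$. Since $\int|\nabla v|^2=\int v$,
\begin{equation}\label{D}
D:=A(1-F(\Omega))=Q(v)+\int f^2.
\end{equation}
By \cite{BC}, $0\le v\le M:=4+6\log2$. We also use the standard fact that
$1+\Delta v\ge0$ as a distribution on $\R^2$. It implies
\begin{equation}\label{mean}
v(x)\le\frac1{\pi\rho^2}\int_{B(x;\rho)}v+\frac{\rho^2}8,\qquad x\in\Omega,\ \rho>0.
\end{equation}
Sections \ref{s21}--\ref{s23} treat the boundary, Section \ref{s24} treats the
holes, and Section \ref{s25} combines the two.

\subsection{The boundary profile}\label{s21}

On $[0,a]$ define
$$V(t)=\Big(\frac1a+\frac a2\Big)t-\frac{t^2}2,\qquad \Phi(t)=\frac{\sin t}{\sin a},
\qquad H=V-\Phi,\qquad z=1-\Phi.$$
By the choice of $a$ we have $V(a)=\Phi(a)=1$ and $H(0)=H(a)=H'(a)=0$. Direct
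computation gives
\begin{equation}\label{id}
H''=-z,\qquad V'^2-\Phi'^2=z^2-2H,\qquad
\int_0^a(1-V)=2\int_0^a(V'^2-\Phi'^2)=\beta.
\end{equation}
Let $b=\pi-a=1.0600\ldots$. Then $H$ is concave on $[0,b]$ and convex on $[b,a]$,
so $H>0$ on $(0,a)$. Its maximum is attained near $t=0.535$. We need only the
following numerical values:
\begin{gather*}
\max H<0.087,\qquad H(b)=0.0506\ldots,\qquad H'(b)=-0.0992\ldots,\\
H(0.9)=0.0661\ldots,\qquad H'(0.9)=-0.0913\ldots,\qquad z(0.9)=0.1020\ldots.
\end{gather*}
For $h\ge0$ let $J(h)=64\int_0^h\min\{s,1/10\}^2\,ds$. Thus $0\le J'\le0.64$ and
$0\le J''\le12.8$, and $J'(h)\le64h^2$ with equality on the range of $H$. Put
\begin{gather*}
\Sigma=V+\Phi-J(H)=2+H-2z-J(H),\\
X=64H^2H'^2,\qquad P=z^2-zH+X,\qquad K=P-64zH^3.
\end{gather*}
By \eqref{id},
\begin{equation}\label{id2}
H'\Sigma'=z^2-2H-X,\qquad (\Sigma'/H)'=-K/H^2.
\end{equation}
Let $G(t)=\int_0^tH$, and define $S$ on $[0,G(a)]$ by $S(G(t))=\Sigma(t)$. The
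correction $J$ is there to make $S$ concave.

\begin{lemma}\label{l1}
We have $K>0$ on $[0,a)$, and $S$ is concave. There is $t_1\in(0.9,b)$ such that
$\Sigma<2$ on $[0,t_1)$, $\Sigma>2$ on $(t_1,a)$, $\Sigma'(t_1)>0$, and $V>1$ on
$[t_1,a)$.
\end{lemma}

\begin{proof}
On $[0,0.9]$ the function $z-\frac32H=1+\frac12\Phi-\frac32V$ decreases, and it is
positive at $0.9$. As $1+64H^2<\frac32$, we get $K>0$ and $\Sigma<2$ there. On
$[0.9,b]$ we have $H\le0.0662$ and $|H'|\ge0.0913$. Minimising over $z$ gives
\begin{equation}\label{K}
K\ge H^2\big(64H'^2-\tfrac14(1+64H^2)^2\big)\ge0.12H^2.
\end{equation}
On $[b,a)$ we have $z\le0$, so $K\ge z^2+|z|H+X>0$ and $\Sigma>2$. By \eqref{id2},
$S''(G(t))=-K/H^3<0$. This gives $t_1$ and the assertions on $\Sigma$. At $t_1$ we
have $2z\le H$, hence $V=1-z+H>1$. Finally, $V$ is concave and $V(a)=1$.
\end{proof}

For $\gamma,\mu\ge0$ let
$$e(t,\gamma,\mu)=\tfrac12K\gamma^2-\mu P\gamma+(2-\mu)zJ(H\gamma)
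+\mu^2z(2-\Sigma)-2\mu H,\qquad e_0(t)=e(t,1,1).$$

\begin{lemma}\label{l2}
We have $e(t,\gamma,1)\ge e_0(t)$ and $\int_0^ae_0=\beta$. For every $\mu\ge0$,
\begin{equation}\label{mu}
\int_{t_1}^a\inf_{\gamma\ge0}e(t,\gamma,\mu)\,dt\ge\int_{t_1}^ae_0\,dt.
\end{equation}
Moreover $\int_0^{t_1}e_0\ge\beta$.
\end{lemma}

\begin{proof}
We have $e_0=\frac12K-X+2zJ(H)+z^2-2H$. Integration by parts gives
$\frac12\int K=\int H'\Sigma'$ and $\int zJ(H)=\int X$, the integrals being over
$[0,a]$. Hence $\int_0^a e_0=2\int_0^a(z^2-2H)=\beta$.

Let $\tilde K=K-12.8H^2\max\{-z,0\}$ and $Z=|P|+0.64|z|H$. On $[0,b]$ we have
$\tilde K=K$, and on $[b,a)$ we have $\tilde K\ge z^2+0.35|z|H+X>0$. Since
$\partial_\gamma e(t,1,1)=0$, Taylor's formula gives
$$e(t,\gamma,\mu)\ge e_0+\tfrac12\tilde K(\gamma-1)^2-Z|\mu-1||\gamma-1|
+(\mu-1)e_1+(\mu-1)^2z(2-\Sigma),$$
where, by \eqref{id2},
$$e_1=-P-zJ(H)+2z(2-\Sigma)-2H=\big(H'(\Sigma-2)\big)'.$$
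The case $\mu=1$ is the first assertion. Also $\int_{t_1}^ae_1=0$. So
\eqref{mu} follows if the function $e_2=z(2-\Sigma)-Z^2/(2\tilde K)$ has a
non-negative integral over $[t_1,a]$.

On $[t_1,b]$ we have $0\le z\le H/2$. Hence $z(2-\Sigma)\ge-H^2/8$,
$Z\le K+0.47H^2$, and $0.12H^2\le K\le X\le0.64H^2$ by \eqref{K}. Thus
$e_2\ge-1.9H^2$, and $\int_{t_1}^be_2\ge-0.0014$.

On $[b,a]$ we have $z(2-\Sigma)\ge2z^2$ and $Z=z^2+1.64|z|H+X$. By the
Cauchy--Schwarz inequality $Z^2/\tilde K\le z^2+7.7|z|H+X$. Hence
$e_2\ge\frac32z^2-3.85|z|H-\frac12X$. Since $|z|=H''$ on this interval,
\begin{gather*}
\int_b^az^2\ge\frac{H'(b)^2}{a-b}\ge0.0096,\qquad
\int_b^aX\le\frac{64}3|H'(b)|H(b)^3\le0.0003,\\
\int_b^a|z|H=H(b)|H'(b)|-\int_b^aH'^2\le H(b)|H'(b)|-\frac{H(b)^2}{a-b}\le0.0026.
\end{gather*}
So $\int_b^ae_2\ge0.004$, and \eqref{mu} is proved. Taking $\mu=0$ and using
$e(t,0,0)=0$, we get $\int_{t_1}^ae_0\le0$. This is the last assertion.
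\end{proof}

\subsection{A contraction on the line}\label{s22}

In the next lemma $C$ and $\delta_0$ are positive absolute constants.

\begin{lemma}\label{l3}
To each non-negative, compactly supported $u\in H^1(\R)$ one can assign
$\psi_u\in H^1(\R)$, in a way that commutes with translations, so that the
following hold. We write $\cE(u)=\int_\R(u'^2-u^2-\psi_u'^2+\psi_u^2)$.
\begin{itemize}
\item[\textup{(i)}] $|\psi_u|\le u$ and
$\|\psi_{u_1}-\psi_{u_2}\|_2\le\|u_1-u_2\|_2$.
\item[\textup{(ii)}] If $u\le M$, then $\cE(u)\ge-C$.
\item[\textup{(iii)}] Let $u\le M$ and $0<\delta<\delta_0$. Suppose that
$u\ge1-\delta$ on a subset of $(-\infty,x_*)$ of measure at least $1/\delta$. Then
there is $\phi\in L^2(\R)$ with $\phi=0$ on $\{u=0\}$, $\phi\le0$ on
$(x_*,\infty)$, $\int|\phi|\le C$, and
\begin{equation}\label{line}
\cE(u)+\int_\R\big(2\phi(1-u)-\phi^2\big)\ge\beta-C\delta.
\end{equation}
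\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: a monotone operator.} Let $\sigma_1=G(t_1)$ and $\ell=G(a)-\sigma_1$.
On $[0,1]$ let $Y(\tau)=(S(\sigma_1+\ell\tau)-2)/\ell$. Then $Y$ is concave and
non-negative, $Y(0)=0$, and $Y'(0)=S'(\sigma_1)$. For a continuous $h\ge0$ with
compact support put $\sigma(x)=\int_{-\infty}^xh$, $\bar\sigma=\int_\R h$, and
$$\cS h=\begin{cases}S(\sigma)&\text{where }\sigma\le\sigma_1,\\[2pt]
2+(\bar\sigma-\sigma_1)Y(\tau),\quad
\tau=\dfrac{\sigma-\sigma_1}{\bar\sigma-\sigma_1},&\text{where }\sigma>\sigma_1.
\end{cases}$$
This is a continuous, non-negative function of the pair $(\sigma,\bar\sigma)$. We
claim that
\begin{equation}\label{mon}
\int(h_1-h_2)(\cS h_1-\cS h_2)\ge0.
\end{equation}
Replacing $S(\sigma)$ by $S(\sigma_1+(1-\eps)(\sigma-\sigma_1))$ and letting
$\eps\downarrow0$ at the end, we may assume that $S$ is smooth up to the
endpoints. Let $p(x)=\int_{-\infty}^x(h_1-h_2)$ and $\bar p=p(+\infty)$. We
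differentiate $\int p'\,\cS h$ along the segment $h=h_2+\theta(h_1-h_2)$. If
$\bar\sigma\le\sigma_1$, the derivative is, for almost every such $\theta$,
$$\int S'(\sigma)pp'=\tfrac12S'(\bar\sigma)\bar p^2-\tfrac12\int S''(\sigma)hp^2\ge0.$$
If $\bar\sigma>\sigma_1$, choose $x_1$ with $\sigma(x_1)=\sigma_1$, and put
$q=p-\tau\bar p$ on $[x_1,\infty)$. Then $q(x_1)=p(x_1)$ and $q(+\infty)=0$. The
derivative is
\begin{multline*}
\int_{-\infty}^{x_1}S'(\sigma)pp'
+\int_{x_1}^\infty(q'+\bar p\tau')\big(Y'(\tau)q+Y(\tau)\bar p\big)\\
=-\tfrac12\int_{-\infty}^{x_1}S''(\sigma)hp^2
+\int_{x_1}^\infty\big(\bar p^2Y(\tau)-\tfrac12Y''(\tau)q^2\big)\tau'\ge0,
\end{multline*}
the boundary terms at $x_1$ having cancelled. This proves \eqref{mon}.

\emph{Step 2: proof of \textup{(i)} and \textup{(ii)}.} Consider the equation
\begin{equation}\label{eq}
h+J(h)=(2u-\cS h)_+.
\end{equation}
The map $h\mapsto(\mathrm{id}+J)^{-1}(2u-\cS h)_+$ sends
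$\{h\in C(\R):0\le h\le2u\}$ continuously into an equicontinuous subset of itself.
By Schauder's theorem \eqref{eq} has a solution. Put $\psi=u-h$ and $s=2u-h$, so
that $|\psi|\le u$. We have $s=\cS h+J(h)$ where $h>0$, and $s\le\cS h$ where
$h=0$. For two data $u_1,u_2$ it follows that, pointwise,
$$(u_1-u_2)^2-(\psi_1-\psi_2)^2=(h_1-h_2)(s_1-s_2)\ge(h_1-h_2)(\cS h_1-\cS h_2).$$
By \eqref{mon}, $\psi_u=\psi$ is unique and satisfies (i). Applying (i) to
translates of $u$ gives $\psi\in H^1(\R)$ and $\|\psi'\|_2\le\|u'\|_2$. Hence
$$\cE(u)=\int(h's'-hs)\ge-\int hs\ge-2M\bar\sigma.$$
If $\bar\sigma>\sigma_1$, let $\mu=(\bar\sigma-\sigma_1)/\ell$. The supremum of
$\cS h$ over $\{h>0\}$ is then $2+\mu(\max S-2)$, and it is at most $2M$. So $\mu$
and $\bar\sigma$ are bounded, which proves (ii).

\emph{Step 3: proof of \textup{(iii)}.} Define a non-decreasing function
$t(x)\in[0,a]$ by $\sigma=G(t)$ where $\sigma\le\sigma_1$, and by
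$\sigma=\sigma_1+\mu(G(t)-\sigma_1)$ elsewhere. Let $\mu_t=1$ for $t\le t_1$ and
$\mu_t=\mu$ for $t>t_1$. On the interval $I=\{0<\sigma<\bar\sigma\}$ put
$$\gamma=h/H(t),\qquad\phi=(1-V(t))\gamma=z(t)\gamma-h.$$
Outside $I$ we have $h=0$, and we put $\phi=0$. On $I$,
$$t'=\gamma/\mu_t,\qquad\cS h=2+\mu_t(\Sigma(t)-2),\qquad(\cS h)'=(\Sigma'/H)(t)\,h.$$
In particular $\int|\phi|\,dx\le\int_0^a\mu_t|1-V|\,dt\le C$.

If $\cS h\le2-3\delta$ on $(-\infty,x_*)$, then \eqref{eq} gives $h\ge\delta/2$
wherever $u\ge1-\delta$ in this half-line. Then $\sigma(x_*)\ge\frac12>\sigma_1$,
which is a contradiction. By Lemma \ref{l1} it follows that
$t(x_*)\ge t_1-C\delta$. If $\delta_0$ is small, then $V(t)\ge1$ on
$(x_*,\infty)$, and so $\phi\le0$ there.

Almost everywhere on $I$ we have $h's'=(\cS h)'h'+J'(h)h'^2$. By \eqref{id2},
\begin{equation}\label{A1}
\int_I(\cS h)'h'=\tfrac12\int_IK\gamma^2\,t'.
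\end{equation}
To justify this, note that the boundary term is $\frac12h(\cS h)'$, that
$(\cS h)'=(s-J(h))'1_{\{h>0\}}\in L^2(I)$, and that $h\in H_0^1(I)$. By Hardy's
inequality $h(\cS h)'/\operatorname{dist}(\cdot,\partial I)$ is integrable, so
the boundary term tends to $0$ along sequences approaching the ends of $I$. Since
$(1-V)^2+|P|\le CK$, \eqref{A1} shows that $\phi\in L^2$ and that all integrals
below converge.

Next use $h'^2\ge2h'H'(t)-H'(t)^2$ and $J'(h)\le64h^2$, and integrate by parts:
\begin{equation}\label{A2}
\int_IJ'(h)h'^2\ge\int_I\big(2zJ(H\gamma)-\mu_tX\gamma\big)t'.
\end{equation}
Finally, $2(1-\psi)=\mu_t(2-\Sigma)-J(h)+h$ where $h>0$. Therefore
\begin{align}
-hs+2\phi(1-u)-\phi^2&=2z\gamma(1-\psi)-z^2\gamma^2-2h\nonumber\\
&=\mu_t\big(\mu_tz(2-\Sigma)-zJ(H\gamma)+(zH-z^2)\gamma-2H\big)t'.\label{A3}
\end{align}
By \eqref{A1}--\eqref{A3}, the left side of \eqref{line} is at least
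$\int_Ie(t,\gamma,\mu_t)\,t'\,dx$. We apply Lemma \ref{l2}. If
$\bar\sigma>\sigma_1$, then $t$ runs from $0$ to $a$, and the integral is at
least $\beta$. Otherwise $t$ runs from $0$ to some $\bar t\in[t_1-C\delta,t_1]$,
and the integral is at least $\int_0^{\bar t}e_0\ge\beta-C\delta$.
\end{proof}

\subsection{The contribution of the boundary}\label{s23}

\begin{proposition}\label{p1}
Suppose that $\lambda_1(\Omega_n)=1$, $A_n\to\infty$ and $D_n=O(A_n^{1/2})$. After
passing to a subsequence, there are at most countably many sets $E^i$ of finite
perimeter with $\sum_i|E^i|=1$, and points $x_n^i$, such that
$A_n^{-1/2}\Omega_n-x_n^i\to E^i$ locally in measure. Moreover, for all small
$\delta>0$,
\begin{equation}\label{bd}
\liminf_{n\to\infty}A_n^{-1/2}\Big(Q(v_n)+\int_{\{|f_n|>\delta\}}f_n^2\Big)
\ge(\beta-C\delta)\sum_i\Per(E^i),
\end{equation}
where $C$ is an absolute constant.
\end{proposition}

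\begin{proof}
We drop the index $n$, and write $\lambda q$ for the concentric dilate of a
square $q$.

\emph{Step 1: compactness.} Tile the plane by squares $q$ of side $1/10$. Let $E$
be the union of those with $|\Omega\cap q|\ge|q|/2$. Suppose that $q$ is such a
square and that an adjacent square $q'$ is not. Choose $x\in\Omega\cap q$ with
$f(x)^2\le2|q|^{-1}\int_qf^2$, and let $B=B(x;3/10)$. Then $q'\subset B\subset7q$,
and \eqref{mean} gives
$$\frac1{18\pi}\le\frac{|B\setminus\Omega|}{|B|}
\le|f(x)|+\frac1{|B|}\int_B|f|+\frac9{800}.$$
Hence $\int_{7q}f^2$ is bounded below by a positive absolute constant. So
$\Per(E)\le CD$.

Let $\theta=\min\{1,(2v-\frac12)_+\}$. Then $\theta=1_\Omega$ outside the set
$\{|f|\ge\frac14\}$, which has measure at most $16D$. As $\int|\nabla v|^2\le A$,
we have $\int|\nabla\theta|\le C(AD)^{1/2}$. Poincar\'e's inequality on each
square now gives
$$|E\triangle\Omega|=\sum_q\min\{|q\cap\Omega|,|q\setminus\Omega|\}
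\le C(AD)^{1/2}+CD=o(A).$$

The sets $\tilde E=A^{-1/2}E$ thus have bounded perimeter, and $|\tilde E|\to1$.
For the grid of unit squares, the relative isoperimetric inequality gives
$\sum_q|\tilde E\cap q|^{1/2}=O(1)$. So the part of $\tilde E$ outside the $j$
fullest squares has measure $O(1/j)$, uniformly in $n$. Order the squares by
fullness, group those which stay at bounded distance along a subsequence, and use
compactness in $BV$. This produces the sets $E^i$ and the points $x_n^i$, with
$|x_n^i-x_n^{i'}|\to\infty$ for $i\ne i'$, $\sum|E^i|=1$ and
$\sum\Per(E^i)<\infty$.

\emph{Step 2: localisation.} We apply De Giorgi's structure theorem and a covering
argument (see \cite{AFP}) to the reduced boundaries of the $E^i$, and return to the
original scale. For large $n$ we obtain a fixed number of disjoint squares $R_j$
whose sides $L_j$ are fixed multiples of $A^{1/2}$, with
\begin{equation}\label{cover}
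\sum_jL_j\ge(1-\delta)A^{1/2}\sum_i\Per(E^i),
\end{equation}
and with the following property. In suitable Cartesian coordinates $(x,y)$, and
with $L=L_j$, we have $R_j=(0,L)^2$, and $\Omega\cap R_j$ differs from
$(L/2,L)\times(0,L)$ by a set of measure at most $\delta L^2$.

Choose $x_0\in(0,L/2-1)$ such that the strip $U=(x_0,x_0+1)\times(0,L)$ satisfies
$|\Omega\cap U|\le3\delta L$. Put
$$\omega_j=\frac\pi2\Big(\min\Big\{1,\ x-x_0,\ \frac{L-x}{\delta L},\
\frac y{\delta L},\ \frac{L-y}{\delta L}\Big\}\Big)_+,\qquad u_j=v\sin\omega_j,
\qquad u_0=v\cos\Big(\sum_j\omega_j\Big).$$
The IMS localisation formula and $Q(u_0)\ge0$ give
\begin{equation}\label{ims}
Q(v)=Q(u_0)+\sum_j\Big(Q(u_j)-\int v^2|\nabla\omega_j|^2\Big)
\ge\sum_j\big(Q(u_j)-C\delta L_j-C\delta^{-2}\big).
\end{equation}

\emph{Step 3: slicing.} Fix $j$, let $u=u_j$, and define
$\psi(\cdot,y)=\psi_{u(\cdot,y)}$ for almost every $y$. By Lemma \ref{l3}(i),
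applied to difference quotients, $\psi\in H^1(\R^2)$ and
$\|\partial_y\psi\|_2\le\|\partial_yu\|_2$. As $|\psi|\le v$, we have
$\psi\in H^1_0(\Omega)$. Therefore
\begin{equation}\label{slice}
Q(u)\ge Q(u)-Q(\psi)\ge\int_0^L\cE(u(\cdot,y))\,dy.
\end{equation}
Call $y$ good if $\delta L<y<(1-\delta)L$ and $v(\cdot,y)\ge1-\delta$ on at least
half of $(L/2,3L/4)$. The other $y\in(0,L)$ form a set of measure at most
$10\delta L+8D/(\delta^2L)=10\delta L+O(1)$. For these we use Lemma \ref{l3}(ii).

For good $y$ and large $n$, Lemma \ref{l3}(iii) applies with $x_*=3L/4$. For
$x<x_0+1$ we have $2\phi(1-u)-\phi^2\le C1_{\Omega\cap U}$. For $x>x_0+1$ we have
$\phi(v-u)\le0$, because $u=v$ up to $x_*$ and $\phi\le0$ beyond it. Since $\phi$
vanishes outside $\Omega\cap R_j$, it follows that for these $x$
$$2\phi(1-u)-\phi^2\le2\phi f-\phi^2\le f^21_{R_j\cap\{|f|>\delta\}}+2\delta|\phi|.$$
Inserting these bounds in \eqref{line} and \eqref{slice}, we obtain
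$$Q(u_j)+\int_{R_j\cap\{|f|>\delta\}}f^2\ge(\beta-C\delta)L_j-O(1).$$
Together with \eqref{cover} and \eqref{ims} this proves \eqref{bd}.
\end{proof}

\subsection{The contribution of the holes}\label{s24}

We write $\hat g(\xi)=\int g(x)e^{-ix\cdot\xi}dx$. The following is the sharp
Gaussian bound behind the universal optimality of the triangular lattice.

\begin{theorem}[\cite{O1,O2}]\label{tO}
For each Gaussian $p(x)=e^{-\alpha|x|^2}$, $\alpha>0$, on $\R^2$ there is a real
radial Schwartz function $g$ with $g\le p$ and $\hat g\ge0$, such that $g=p$ on
$\Lambda\setminus\{0\}$ and $\hat g=0$ on $\Lambda^*\setminus\{0\}$.
\end{theorem}

\begin{lemma}\label{l4}
For every $\eps>0$ there is $N_0$ with the following property. Let $N\ge N_0$, let
$q$ be an open square, and let $w\in L^2(q)$. If $\nu=1-\Delta w$ is a
non-negative measure in $q$ carried by at most $N$ points, then
$$\int_qw^2\ge(\kappa-\eps)|q|^3N^{-2}.$$
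\end{lemma}

\begin{proof}
Let $p_t$ be the heat kernel, so that $\hat p_t=e^{-t|\xi|^2}$. Let $g_t$ be its
minorant from Theorem \ref{tO}, and put $m_t=p_t-g_t$. Then $m_t\ge0$ and
$\hat m_t\le e^{-t|\xi|^2}$. By Poisson summation,
$$m_t(0)-\hat m_t(0)=\sum_{\xi\in\Lambda^*\setminus\{0\}}e^{-t|\xi|^2}.$$
The sums $\sum_{j\le j_0}(j-1)\tau^2e^{-j\tau|\xi|^2}$ approximate
$\int_0^\infty te^{-t|\xi|^2}dt=|\xi|^{-4}$ from below. So for suitable $\tau$ and
$j_0$, the Schwartz function $m=\sum_{j\le j_0}(j-1)\tau^2m_{j\tau}$ satisfies
\begin{equation}\label{m}
m\ge0,\qquad\hat m\le|\xi|^{-4},\qquad m(0)-\hat m(0)\ge\kappa-\eps/2.
\end{equation}

By scaling let $q=(0,L)^2$ with $L^2=N$. We may assume that
$\int_qw^2\le\kappa L^2$. Fix $\chi\in C_c^\infty((0,1)^2)$ with $0\le\chi\le1$,
and let $\zeta=\chi(\cdot/L)$. The measure $\omega=\zeta(\nu-1)$ satisfies
$$\omega=-\Delta(\zeta w)+2\operatorname{div}(w\nabla\zeta)-w\Delta\zeta.$$
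Since $\hat m\le\min\{\|\hat m\|_\infty,|\xi|^{-4}\}$, Plancherel's theorem gives
$\langle\omega,m*\omega\rangle\le\int_qw^2+O(L)$. On the other hand,
$$\langle\omega,m*\omega\rangle=\langle\zeta\nu,m*\zeta\nu\rangle
-2\langle\omega,m*\zeta\rangle-\langle\zeta,m*\zeta\rangle.$$
Here $\langle\omega,m*\zeta\rangle=-\int w\,\Delta(\zeta\,(m*\zeta))=O(1)$ and
$\langle\zeta,m*\zeta\rangle\le\hat m(0)L^2$. Likewise
$\int\zeta\,d\nu=L^2\int\chi+O(1)$. Keeping only the diagonal terms, and using the
Cauchy--Schwarz inequality,
$$\langle\zeta\nu,m*\zeta\nu\rangle\ge\frac{m(0)}N\Big(\int\zeta\,d\nu\Big)^2
=m(0)L^2\Big(\int\chi\Big)^2+O(1).$$
The lemma follows from \eqref{m} on taking $\int\chi$ close to $1$, and then $L$
large.
\end{proof}

If instead we take $m_t=p_t$ for $t\le1/(4\pi)$, and $m_t=0$ otherwise, then
Theorem \ref{tO} is not used. The constant $\kappa$ in \eqref{m}, and in all that
follows from it, is then replaced by $\int_0^{1/4\pi}(\frac1{4\pi}-t)\,dt=1/(32\pi^2)$.

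\begin{proposition}\label{p2}
Let $0<\eps<\kappa$ and $\delta>0$. There is $r_0>0$ such that, if
$\lambda_1(\Omega)=1$, $\Omega$ has at most $k$ holes, and $r=(A/k)^{1/2}<r_0$, then
$$\int_{\{|f|\le\delta\}}f^2+25\eps D\ge(\kappa-\eps)Ar^4.$$
\end{proposition}

\begin{proof}
Take $N_0$ from Lemma \ref{l4} for $\eps/4$, and fix $L$ with
$\eps L^2>8\kappa N_0$. For an open square $q$ let $N_q$ be the number of holes
contained in $q$. We show that for small $r$ every square of side $Lr$ satisfies
\begin{equation}\label{loc}
\int_{q\cap\{|f|\le\delta\}}f^2+\eps\int_{5q}f^2+2\kappa r^6N_q
\ge(3\kappa-\eps)r^4|\Omega\cap q|.
\end{equation}
Summing over a grid and using $\sum N_q\le k=A/r^2$ then gives the proposition.

Suppose that \eqref{loc} fails along a sequence with $r\to0$. Rescale the
independent variable so that $q$ is a fixed square of side $L$, and put
$w=r^{-2}(1-v)$. Then $\nu=1-\Delta w$ is non-negative and vanishes in $\Omega$.
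The numbers $N_q$ are bounded, so we may assume that $N_q=N$. Moreover
$\int_{5q}f^2\le Cr^4|\Omega\cap q|$, with $C$ depending on $\eps$. Hence $w_-$ is
bounded in $L^2(5q)$, and $w$ is bounded above at some point of $\Omega\cap q$.
The mean value inequality on the disc of radius $2L$ about that point shows that
$w$ is bounded in $L^1$ on a neighbourhood of $\bar q$. The functions
$w-|x|^2/4$ are superharmonic. So, along a subsequence, $w\to w_\infty$ in
$L^1(q)$ and almost everywhere, and $\nu\to\nu_\infty=1-\Delta w_\infty\ge0$. In
particular $v\to1$ almost everywhere in $q$. Fatou's lemma now gives
\begin{equation}\label{contra}
\int_qw_\infty^2+2\kappa N\le(3\kappa-\eps)L^2.
\end{equation}

For $\zeta\in C_c^\infty(q)$, testing the equation for $v$ with $\zeta^2v$ gives
$$\int\zeta^2|\nabla v|^2=r^2\int\zeta^2v+\tfrac12\int v^2\Delta(\zeta^2)\to0.$$
Let $x$ belong to $\R^2\setminus\Omega$ and to a fixed compact subset of $q$, and
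let $\rho>0$ be small and fixed. If the component of $\R^2\setminus\Omega$
containing $x$ has diameter greater than $2\rho$, then it meets every circle about
$x$ of radius less than $\rho$. Wirtinger's inequality on these circles gives
$\int_{B(x;\rho)}u^2\le4\rho^2\int_{B(x;\rho)}|\nabla u|^2$ for
$u\in C_c^\infty(\Omega)$, and hence for $u=v$. This is impossible for small $r$.

Thus the components of $\R^2\setminus\Omega$ which meet a compact subset of $q$
have diameters tending to $0$, and are eventually among the $N$ holes contained
in $q$. So $\nu_\infty$ is carried by at most $N$ points of $q$. With
$N'=\max\{N,N_0\}$, Lemma \ref{l4} and the inequality $L^6/N'^2+2N'\ge3L^2$ give
$$\int_qw_\infty^2+2\kappa N\ge3(\kappa-\eps/4)L^2-2\kappa N_0>(3\kappa-\eps)L^2.$$
This contradicts \eqref{contra}.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}\label{s25}

Normalise $\lambda_1(\Omega_n)=1$, and put $r_n^2=A_n/k_n$. We must show that
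$$D_n\ge(1+o(1))\big(2\sqrt\pi\beta A_n^{1/2}+\kappa A_nr_n^4\big).$$
It suffices to find, inside any subsequence, a further subsequence along which
this holds. If $D_n/A_n^{1/2}\to\infty$, the first term is $o(D_n)$, and
Proposition \ref{p2} suffices. So assume that $D_n=O(A_n^{1/2})$. By \eqref{D} and
Propositions \ref{p1} and \ref{p2}, letting $\eps$ and $\delta$ tend to $0$,
\begin{equation}\label{sum}
D_n\ge(1+o(1))\Big(\beta A_n^{1/2}\sum_i\Per(E^i)+\kappa A_nr_n^4\Big).
\end{equation}
When $k_n=\infty$, Proposition \ref{p2} is not needed. By the isoperimetric
inequality,
\begin{equation}\label{iso}
\sum_i\Per(E^i)\ge2\sqrt\pi\sum_i|E^i|^{1/2}\ge2\sqrt\pi.
\end{equation}
This completes the proof.\qed

\section{Proof of Theorem \ref{t2}}\label{s3}

We drop the index $n$, and put $r=(A/k)^{1/2}$. Let $B$ be the disc centred at $0$
with area $A$, and let $d$ be the distance to $\partial B$. We construct $\Omega$
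as the positivity set of a supersolution with poles on the lattice $r\Lambda$. Fix
a small $\eps>0$. All limits are taken as $A\to\infty$ and $r\to0$, with $\eps$
fixed.

\subsection{Construction of the set}

Extend $\Phi$ by $\sin t/\sin a$ for $t<0$, and by $1$ for $t>a$. Then
$\Phi''+\Phi=|\cot a|\delta_a+1_{(a,\infty)}$. Let $\Phi_\eps$ be the convolution
of $\Phi$ with an even, non-negative mollifier supported in $(-\eps,\eps)$. On
$[0,2]$ it is a positive multiple of $\sin t$. Let $\chi\in C_c^\infty((1,4))$,
with $0\le\chi\le1$ and $\chi=1$ on $[3/2,3]$. In $B$ put
$$\varphi_0=\Phi_\eps(d),\qquad\nu=(\Phi_\eps''+\Phi_\eps+\eps\chi)(d).$$
Then $\nu\ge0$ is supported in $\{d>1\}$ and equals $1$ on $\{d\ge4\}$. Each
derivative of $\nu$ is bounded uniformly in $A$. For large $A$,
\begin{equation}\label{slack}
0\le\nu-(\Delta+1)\varphi_0=\eps\chi(d)+\Phi_\eps'(d)/|x|\le2\eps1_{\{d<4\}}.
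\end{equation}

Let $g$ be the product of the fundamental solution $\frac14Y_0(|x|)$ of
$\Delta+1$ with a radial cut-off function which is supported in $B(0;1/2)$ and
equals $1$ near $0$. Then $(\Delta+1)g=\delta_0+\varrho$ with
$\varrho\in C_c^\infty$. Define
$$\nu_r=r^2\sum_{p\in r\Lambda}\nu(p)\delta_p,\qquad\eta=g*(\nu_r-\nu),\qquad
\varphi=\varphi_0+\eta-r^5,\qquad\Omega=\{x\in B:\varphi(x)>0\}.$$
By Poisson summation, $\varrho*(\nu_r-\nu)=O(r^6)$ uniformly. Together with
\eqref{slack} this gives, in $B$,
\begin{equation}\label{super}
(\Delta+1)\varphi=\nu_r-\mathcal R,\qquad0\le\mathcal R\le2\eps1_{\{d<4\}}+2r^5.
\end{equation}

We now count the holes. On $\{d\le1/2\}$ we have $\eta=0$, so there
$B\setminus\Omega$ is a thin ring along $\partial B$. On $\{d\ge1/2\}$ we have
$\varphi_0\ge1/2$. Let $p$ be the point of $r\Lambda$ nearest to $x$, and let
$c_p=r^2\nu(p)$. Comparing the remaining sum with the corresponding integral, we
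find that, uniformly,
\begin{equation}\label{eta}
\eta(x)=\frac{c_p}{2\pi}\log\frac{|x-p|}r+o(1),\qquad
\nabla\varphi(x)=\frac{c_p}{2\pi}\frac{x-p}{|x-p|^2}+O(1).
\end{equation}
So in $\{d\ge1/2\}$ the inequality $\varphi\le0$ can hold only inside the discs
$|x-p|<re^{-1/c_p}$ with $c_p>0$. In each of these discs $\varphi$ increases
strictly along the rays from $p$, starting from $-\infty$. Hence $\Omega$ is
connected, and has exactly one star-shaped hole around each $p$ with $c_p>0$. The
Voronoi cells of these points lie in $B$, so there are at most $A/r^2=k$ holes.
Also $|\Omega|=(1+o(1))A$.

\subsection{Eigenvalue and torsion bounds}

In $\Omega$ we have $\varphi>0$ and $-\Delta\varphi\ge\varphi$, by \eqref{super}.
Hence $\lambda_1(\Omega)\ge1$.

Let $W=V/\Phi$ on $(0,a]$ and $W=1$ on $[a,\infty)$. This is a Lipschitz function.
On $(0,a)$ it satisfies $-(\Phi^2W')'=\Phi(1-V)$, and $W'(a)=0$. So, by \eqref{id},
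\begin{equation}\label{beta}
\int_0^\infty\big((1-W\Phi)^2+\Phi^2W'^2\big)
=\int_0^a\big((1-V)^2+V(1-V)\big)=\beta.
\end{equation}
We use $W(d)\varphi\in H^1_0(\Omega)$ as a test function for $T(\Omega)$.
Integration by parts and \eqref{super} give
$$|\Omega|-T(\Omega)\le\int_\Omega\big((1-W\varphi)^2+\varphi^2W'^2+W^2\varphi\mathcal R\big).$$
Since $\varphi\le2$, the last term contributes at most $C\eps A^{1/2}+Cr^5A$, with
$C$ absolute. By \eqref{eta}, $\int_{\{d<5\}}\eta^2=o(A^{1/2})$. So, by
\eqref{beta}, the first two terms contribute at most
$2(\pi A)^{1/2}(\beta+C\eps+o(1))$ on $\{d<5\}$.

On $\{d\ge5\}$ we have $W=\varphi_0=1$, and $\eta$ coincides with the periodic
function
$$\sum_{\xi\in r^{-1}\Lambda^*\setminus\{0\}}
\frac{1+\hat\varrho(\xi)}{1-|\xi|^2}\,e^{i\xi\cdot x}.$$
Its mean square is $(\kappa+o(1))r^4$. This region therefore contributes at most
$(\kappa+o(1))Ar^4$. Altogether,
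$$1-F(\Omega)\le1-\frac{T(\Omega)}{|\Omega|}
\le(1+C\eps+o(1))\big(2\sqrt\pi\beta A^{-1/2}+\kappa r^4\big).$$
By P\'olya's inequality, $1\le\lambda_1(\Omega)\le|\Omega|/T(\Omega)\to1$. Hence
$\lambda_1(\Omega)|\Omega|=(1+o(1))A$. We now let $\eps\downarrow0$ sufficiently
slowly with $n$. The reverse inequality is Theorem \ref{t1}.\qed

\section{Proof of Theorem \ref{t3}}\label{s4}

The function $x\mapsto2\sqrt\pi\beta x^{-1/2}+\kappa x^2$ on $(0,\infty)$ has
minimum $C_*$, attained only at $x_*=(\sqrt\pi\beta/2\kappa)^{2/5}$. Theorem
\ref{t2} with $A=x_*k^{4/5}$ gives $\limsup k^{2/5}(1-F_k)\le C_*$.

Conversely, let $\Omega_k$ have at most $k$ holes, with
$1-F(\Omega_k)=O(k^{-2/5})$, and let $A_k=\lambda_1(\Omega_k)|\Omega_k|$. By
\eqref{old}, $A_k\to\infty$. Put $k'=\max\{k,\lceil A_kk^{1/10}\rceil\}$. Then
$A_k/k'\to0$, and Theorem \ref{t1} applies with $k'$ as the bound on the number of
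holes. It gives $A_k/k'=O(k^{-1/5})$, which forces $k'=k$ for large $k$. With
$x_k=A_kk^{-4/5}$, \eqref{main} now reads
$$k^{2/5}(1-F(\Omega_k))\ge(1+o(1))\big(2\sqrt\pi\beta x_k^{-1/2}+\kappa x_k^2\big)
\ge C_*+o(1).$$
This proves the formula for the limit.

If the left side tends to $C_*$, then $x_k\to x_*$. In the normalisation of
Section \ref{s2} we then have $D_k=O(A_k^{1/2})$, so \eqref{sum} holds along a
subsequence of any given subsequence. It forces equality throughout \eqref{iso}.
Hence only one of the sets $E^i$ has positive measure, and that set is a disc of
area $1$. As no mass is lost, the convergence in Proposition \ref{p1} is global.
\qed

\end{document}
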